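\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tb}{t_{\mathbf{b}}}
\newcommand{\xb}{x_{\mathbf{b}}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Qg}{Q_{\mathrm{gain}}}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\nn}{\mathbf{n}}

\begin{document}
\title{Uniform BV-regularity of the Boltzmann equation\\ in Non-Convex Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cutoff Boltzmann equation with diffuse reflection in a bounded Lipschitz domain whose normal has bounded variation. For hard and soft potentials and any wall temperature of bounded variation, we show that a Gaussian upper bound and BV data give a BV bound which is uniform in time. No smallness is assumed. Every steady state with a Gaussian bound is BV, and exponential convergence to it in weighted $L^\infty$ implies exponential convergence in BV. Among $C^1$ domains, the condition on the normal is also necessary. The proof rests on a trace estimate obtained from a two-phase decomposition of the boundary, and on a cancellation along characteristics.
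\end{abstract}

\section{Introduction}

The density $F(t,x,v)\ge0$ of a rarefied gas in a container $\Omega\subset\R^3$ obeys the Boltzmann equation
\begin{equation}\label{B}
\p_tF+v\cdot\nabla_xF=Q(F,F),
\end{equation}
where
\[
Q(F_1,F_2)=\Qg(F_1,F_2)-\nu(F_1)F_2=\int_{\R^3}\!\int_{\mathbb S^2}|v-u|^\kappa q_0(\theta)\big[F_1(u')F_2(v')-F_1(u)F_2(v)\big]\ud\omega\ud u .
\]
Here $u'=u+[(v-u)\cdot\omega]\omega$, $v'=v-[(v-u)\cdot\omega]\omega$, and $\theta$ is the angle between $v-u$ and $\omega$. We allow $-3<\kappa\le1$, and assume that $0\le q_0\le C|\cos\theta|$ and that $q_0$ is not zero almost everywhere.

The domain $\Omega$ is bounded, connected and Lipschitz. Thus $\Gamma=\p\Omega$ is covered by finitely many charts in which, after a rotation, $\Omega=\{x_3>\eta(x_1,x_2)\}$ with $\eta$ Lipschitz. The outward normal $n$ exists almost everywhere, and $n\in BV(\Gamma)$ means that $\nabla\eta\in BV$ in each chart. This holds for $C^{1,1}$ domains, convex bodies and Lipschitz polyhedra. We put
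\[
\gamma_\pm=\{(x,v)\in\Gamma\times\R^3:\pm n(x)\cdot v>0\},\qquad \mathrm d\gamma=|n(x)\cdot v|\ud S_x\ud v .
\]
The wall has a temperature $\Theta\in BV(\Gamma)$ with $0<\Theta_-\le\Theta\le\Theta_+<\infty$, and it reflects diffusely:
\begin{equation}\label{BC}
F=M(x,v)z(t,x)\ \text{ on }\gamma_-,\qquad M=\frac{e^{-|v|^2/2\Theta(x)}}{2\pi\Theta(x)^2},\qquad z=\int_{n\cdot u>0}F\,\{n\cdot u\}\ud u .
\end{equation}
We call $z$ the flux. The backward exit time and point are
\[
\tb(x,v)=\sup\{\tau:x-sv\in\Omega\text{ for }0<s<\tau\},\qquad \xb(x,v)=x-\tb(x,v)v .
\]

Guo \cite{Guo} constructed global solutions near equilibrium and proved their continuity off the grazing set in convex domains. Kim \cite{Kim} showed that in non-convex domains discontinuities form and travel along grazing characteristics, so that BV is the natural regularity class. The BV estimate is due to Guo, Kim, Tonon and Trescases \cite{GKTT2}, for $C^2$ domains, $0\le\kappa\le1$ and constant wall temperature. It holds for short times, and near equilibrium for all $t$ with a constant depending on $t$. In convex domains much more is known: see \cite{GKTT1} for Sobolev estimates, \cite{CK1,Kaw} for steady states, and \cite{CK2} for exponential decay of gradients near equilibrium. H\"older estimates for specular reflection by convex obstacles appear in \cite{KL,AL}. For diffuse reflection in non-convex domains we know of no improvement on \cite{GKTT2}. Our purpose is to make that estimate uniform in time for large solutions, and to identify the condition on the boundary that it requires.

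Fix $0<b<a<1/(2\Theta_+)$ and let $w(v)=e^{b|v|^2}$. The setting of \cite{GKTT2} is $\Theta=1$, $b=\frac14$. Functions on $\Omega\times\R^3$ are extended by zero. With $\tau_hg=g(\cdot+h)$ and $\delta_h=\tau_h-1$ we write
\[
\|g\|_\infty=\|e^{a|v|^2}g\|_{L^\infty},\qquad \|g\|_w=\iint_{\R^6}w|g|\ud x\ud v,\qquad [g]_r=\sup_{h\in\R^6,\,|h|\le r}\|\delta_hg\|_w .
\]
Up to an additive term $C\|g\|_\infty$, the quantity $\sup_{r\le1}[g]_r/r$ is comparable to $\|wg\|_{BV(\Omega\times\R^3)}$. A \emph{solution} has $\|F(t)\|_\infty$ locally bounded, and satisfies \eqref{B} along almost every characteristic and \eqref{BC} almost everywhere. Local existence for large data is recalled in Lemma \ref{exist}.

\begin{theorem}\label{T1}
Assume $n\in BV(\Gamma)$. Let $F\ge0$ be a solution on $[0,T_*)$, $T_*\le\infty$, with $\sup_t\|F(t)\|_\infty\le A$ and $\iint F_0\ge\mathfrak m>0$. There are $C,\lambda>0$, depending only on $A$, $\mathfrak m$ and the data fixed above, such that
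\begin{equation}\label{main}
[F(t)]_r\le Ce^{-\lambda t}[F_0]_r+Cr\qquad(0\le t<T_*,\ 0<r\le1).
\end{equation}
In particular, if $wF_0\in BV$, then
\[
\|wF(t)\|_{BV}\le Ce^{-\lambda t}\|wF_0\|_{BV}+C,
\]
and $\|z\|_{BV((t,t+1)\times\Gamma)}$ obeys the same bound when $t+1<T_*$.
\end{theorem}

\begin{theorem}\label{T2}
Assume $n\in BV(\Gamma)$, and let $F_s\ge0$ be any steady solution with $\|F_s\|_\infty<\infty$. Then $wF_s\in BV(\Omega\times\R^3)$. If $F$ is as in Theorem \ref{T1} and $wF_0\in BV$, then
\[
\|w(F(t)-F_s)\|_{BV}\le Ce^{-\lambda t}\|w(F_0-F_s)\|_{BV}+C\sup_{0\le s\le t}e^{-\lambda(t-s)}\|F(s)-F_s\|_\infty ,
\]
where $C$ now depends also on $F_s$ and $\|wF_0\|_{BV}$.
\end{theorem}

For BV data and BV wall temperature, the exponential convergence proved in \cite{Guo} for Maxwellians and in \cite{EGKM} for non-isothermal steady states therefore holds in BV. The hypothesis on $n$ cannot be dropped.

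\begin{theorem}\label{T3}
Let $\Omega$ be of class $C^1$ with $n\notin BV(\Gamma)$, and let $\mu=e^{-|v|^2/2\Theta_+}$. There are data $0\le F_0\in\mu+C_c^\infty(\bar\Omega\times\R^3)$, arbitrarily close to $\mu$, whose solution satisfies $\int_0^T\|wF(t)\|_{BV}\ud t=\infty$ for every $T>0$ in its interval of existence.
\end{theorem}

\begin{remark}
Thus a $C^1$ domain propagates BV-regularity if and only if $n\in BV(\Gamma)$. Propagation fails in some domains which are $C^{1,\alpha}$ for all $\alpha<1$: take $\eta=\sum_k4^{-k}\cos(2^kx_1)$ in one chart. We have not proved necessity for Lipschitz domains with a discontinuous normal. For large data and large times, the bound $A$ is a hypothesis. We do not track the dependence of $C$ on $A$, which in \cite{GKTT2} is polynomial for short times. Our boundary estimate is stated for the flux and not for the full gradient of $F$.
\end{remark}

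We prove Theorem \ref{T3} in the appendix. Let us describe the proof of Theorem \ref{T1}. We work with finite differences, so no regularity of $F$ is needed in advance. Without collisions the flux solves $z=Kz+f$, where
\begin{equation}\label{K}
Kz(t,x)=\int_{n(x)\cdot v>0}M(\xb,v)\,z(t-\tb,\xb)\{n(x)\cdot v\}\ud v .
\end{equation}
This is a time-dependent form of the radiosity operator; see \cite{Han} for the steady equation on polyhedra.

The first difficulty is that $\xb$ jumps across grazing rays. As in \cite{GKTT2}, we remove a neighborhood of these rays. We define it by counting tangencies to a mollified boundary, and bound its measure by the $L^1$ modulus of continuity of $n$.

The second difficulty comes from edges. In a smooth domain short flights are nearly tangent and hence rare. Near an edge, arbitrarily short flights have probability of order one. Differentiating the kernel of $K$ then leads to the divergent integral $\iint|x-y|^{-3}\ud S_x\ud S_y$, while moving the derivative onto $z$ gives no contraction in the usual norm. We show that, apart from a set of pairs $(x,y)$ on which this integral converges, each boundary point sees essentially two values of the normal. On the remaining flights $K$ contracts an anisotropic norm adapted to the wedge formed by these two values. The geometric step is an elementary instance of quantitative differentiation, in the spirit of \cite{CKN}, combined with a stopping time argument as in \cite{DS}.

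The third difficulty is to avoid Gronwall's inequality. Differences of the collision terms are not small, but their integrals along characteristics are. To see this we combine the regularity of $\Qg$ \cite{Lions} with the Fourier computation behind velocity averaging \cite{GLPS}. The idea of first obtaining equi-integrability from dispersion is taken from \cite{GSR}. For the spatially homogeneous equation, a splitting into a regular and a decaying part was obtained in \cite{MV}.

\section{Preliminary}

Put $D_t=\p_t+v\cdot\nabla_x$, $\chi=\1_{[0,T]}(t)$, and $\mu_1=e^{-(a+b)|v|^2/2}$. The weight $\mu_1$ absorbs polynomial factors and bounded shifts of $e^{-a|v|^2}$, and of $M$ and its derivatives in $v$ and $\Theta$. Constants $C$ depend only on the fixed data and on the sup bounds of the solutions. A constant $C_T$ is at most $C(1+T)^C$. A constant $C_*$ may depend in any way on an upper bound for $T$ and on auxiliary parameters. No constant depends on $r$, and we may always assume that $r$ is small.

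\medskip\noindent\emph{Functions on the boundary.} For $z$ on $\R\times\Gamma$ set
\[
[z]_{\Gamma,r}=\inf\big\{\|z-\phi\|_{L^1}+r\|\phi\|_{W^{1,1}}:\ \phi\text{ Lipschitz}\big\}.
\]
In a chart, let $x^h$ be the boundary point above $(x_1,x_2)+h$. It is standard that $[z]_{\Gamma,r}$ is comparable to
\[
r\|z\|_{L^1}+\sum_{\rm charts}\ \sup_{|h_0|+|h|\le r}\|z(t+h_0,x^h)-z(t,x)\|_{L^1},
\]
with norms taken on slightly smaller charts which still cover $\Gamma$. In particular $z\in BV$ exactly when $[z]_{\Gamma,r}=O(r)$. We use the same notation for functions on $\Gamma$, and put $\varpi(r)=[n]_{\Gamma,r}\ge cr$.

Mollify $z$ at scale $r$ in each chart, extend it independently of $x_3$, and glue by a partition of unity. This gives a smooth $\phi$ on $\R^4$ such that, for any fixed $C_1$,
\begin{equation}\label{phiZ}
\|z-\phi\|_{L^1(\R\times\Gamma)}+\|Z\|_{L^1(\R^4)}\le C[z]_{\Gamma,r},\qquad Z(t,p):=\1_{\mathrm{dist}(p,\Gamma)\le C_1r}\sup_{B((t,p);C_1r)}|\nabla\phi| .
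\end{equation}

Gradients on $\R\times\Gamma$ are fields $g=(g_0,g')$ with $g'\perp n$. For an integrable field $g$, we write $\|Dz-g\|$ for the mass of the measure $Dz-g$, computed in charts. We use three standard facts about bounded $z$; see \cite{AFP}.
\begin{itemize}
\item[(B1)] $\|Dz-g\|$ is lower semicontinuous under $L^1$ convergence of $z$ and $g$.
\item[(B2)] The construction above gives smooth $z_k\to z$ in $L^1$, with $|z_k|\le\|z\|_{L^\infty}$, such that $\limsup\|\nabla z_k-g\|_{L^1}\le C\|Dz-g\|$.
\item[(B3)] If $E$ has finite perimeter $P(E)$, then $\|D(\1_Ez)-\1_Eg\|\le C\|Dz-g\|+CP(E)\|z\|_{L^\infty}$.
\end{itemize}

\noindent\emph{Chords.} By the area formula, almost every line meets $\Gamma$ in finitely many points, at each of which $\Gamma$ is differentiable and the line is transversal. A \emph{chord} is a component of the intersection of a line with $\Omega$. Let $V(x,y)=1$ if $x,y\in\Gamma$ are the ends of a chord, and $V=0$ otherwise. The area formula also gives the following changes of variables. The map $(x,v)\mapsto(\xb,v)$ from $\gamma_+$ to $\gamma_-$ preserves $\mathrm d\gamma$. Along chords of direction $v$, the volume element is $|n\cdot v|\ud S\ud s$. For fixed $x$,
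\begin{equation}\label{cov}
v=\frac{x-y}{s},\qquad \mathrm dv=s^{-3}|n(y)\cdot v|\ud S_y\ud s\qquad(y=\xb,\ s=\tb).
\end{equation}

Since $M$ is radial and $\xb$ depends only on the direction of $v$, we have $K1=1$. At each boundary point there is a cone of uniformly transversal directions, of fixed aperture, whose chords have length at least $c$. Hence there is $\theta_1<1$ such that
\begin{equation}\label{short}
\|\chi K(\chi z)\|_{L^\infty}\le\theta_1\|z\|_{L^\infty}\qquad\text{for small }T .
\end{equation}

\begin{lemma}\label{exist}
If $0\le F_0\le Ce^{-a_0|v|^2}$ with $a<a_0<1/(2\Theta_+)$, there is a unique solution $F\ge0$ on some interval $[0,T]$.
\end{lemma}

\begin{proof}
Use the usual scheme $D_tF^{k+1}+\nu(F^k)F^{k+1}=\Qg(F^k,F^k)$, with \eqref{BC} imposed on $F^{k+1}$. By \eqref{short}, each linear problem is solved by a Neumann series for its flux, which preserves positivity. In the norm $\sup e^{(a_0-t)|v|^2}|\cdot|$ the collision terms lose a factor $\lv$, and $\int_0^t\lv e^{-(t-s)|v|^2}\ud s\le C\sqrt t$ for $t\le1$. So the scheme is bounded and contractive for small $T$. The same estimate, with $a$ in place of $a_0$, gives uniqueness.
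\end{proof}

\begin{definition}
A bounded family of linear operators on $L^1(w\ud v)$ is \emph{admissible} if for each $\e>0$ there is $N$ with the following property. Every member splits as $\mathcal L=\mathcal L^{\rm s}+\mathcal L^{\rm r}$, where $\|\mathcal L^{\rm s}\|\le\e$, the function $\mathcal L^{\rm r}g$ is supported in $|v|\le N$, and $\|\mathcal L^{\rm r}g\|_{C^2}\le N\int_{|u|\le N}|g|\ud u$.
\end{definition}

\begin{lemma}\label{adm}
The operators $\mu_1\nu(\cdot)$, $\Qg(\cdot,F)$ and $\Qg(F,\cdot)$, with $|F|\le\mu_1$, form an admissible family.
\end{lemma}

\begin{proof}
For $\mu_1\nu(\cdot)$ it suffices to truncate and mollify the kernel $|v-u|^\kappa$.

For the gain terms we use the weak form. Let $g$ be evaluated at $u$ and $F$ at $u_*$. The outgoing velocities $v',v_*'$ are antipodal on the sphere with diameter $[u,u_*]$. Since $q_0\le C|\cos\theta|$, they have bounded density on that sphere. Now $w(v')=w(u)w(u_*)/w(v_*')$, and the mean of $1/w$ over the sphere is at most $C\langle u-u_*\rangle^{-2}$. Hence both gain terms have norm at most
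\[
C\iint w(u)|g(u)|\,|u-u_*|^\kappa\langle u-u_*\rangle^{-2}(w\mu_1)(u_*)\ud u_*\ud u\le C\int\langle u\rangle^{-1}w|g|\ud u .
\]
Up to an operator of norm $\e$, we may therefore restrict $g$ and $F$ to a ball. We may also replace the collision kernel by a smooth product kernel which vanishes for small and large relative speeds and for deflection angles near $0$ and $\pi$. For such a kernel, Lions' theorem \cite{Lions} (see also \cite{MV}) states that
\[
\|\Qg(g,F)\|_{H^1}+\|\Qg(F,g)\|_{H^1}\le C\|g\|_{L^1}\|F\|_{L^2}.
\]
The output has bounded support, so mollifying it at a small scale completes the splitting.
\end{proof}

The next lemma is a Doeblin-type argument, like the one for random billiards in \cite{CPSV}. Lower bounds for continuous solutions in $C^2$ domains are proved in \cite{Su}.

\begin{lemma}\label{lower}
For $F$ as in Theorem \ref{T1} there are $t_*,\nu_0>0$, depending only on $A$, $\mathfrak m$ and the fixed data, such that $\nu(F)\ge\nu_0$ for $t\ge t_*$, $x\in\Omega$, $|v|\le2$.
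\end{lemma}

\begin{proof}
Put $z=0$ for $t<0$. Since $\Qg\ge0$ and $\nu(F)\le C\lv$, formula \eqref{cov} gives, for each $S>1$,
\begin{equation}\label{low1}
z(t,x)\ge c_S\int_1^S\!\int_\Gamma V(x,y)\,|n(x)\cdot(x-y)|\,|n(y)\cdot(x-y)|\,z(t-s,y)\ud S_y\ud s .
\end{equation}
Fix $y_0\in\Gamma$. The boundary points near $y_0$ share an open cone of uniformly transversal inward directions. Almost every ray from $y_0$ in this cone first meets $\Gamma$ transversally, at a point $x$ of differentiability. Such an $x$ is visible from a whole neighborhood of $y_0$, and these points $x$ fill a set of positive measure. So there are an open neighborhood $U$ of $y_0$ and a set $E$ of positive measure such that the kernel in \eqref{low1} is bounded below on $E\times U$ and $U\times E$.

Cover $\Gamma$ by finitely many such $U_i$, and put $W_i(t)=\int_t^{t+1}\!\int_{U_i}z$. Two uses of \eqref{low1} give
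\begin{equation}\label{low2}
z(t',\cdot)\ge c_SW_i(t)\quad\text{on }U_i,\qquad t+4\le t'\le t+S .
\end{equation}
Link $i$ and $j$ if $U_i$ meets $U_j$, or if the chords joining them have positive measure. For linked indices, \eqref{low1} and \eqref{low2} give $W_j(t+6)\ge cW_i(t)$.

The resulting graph is connected. Otherwise $\Gamma$ splits into two disjoint compact sets joined by almost no chord. A shortest path in $\bar\Omega$ between them is a chord. The lines through exterior points near both of its ends form an open set, and each contains a chord joining the two sets. This is a contradiction.

Mass is conserved. So at any time $t$ a mass $\mathfrak m/2$ has speed in $[1/N,N]$, with $N=N(A,\mathfrak m)$. A fixed fraction of it reaches the wall without collision within time $N\,\mathrm{diam}\,\Omega$. Thus $W_i(t+k)\ge c$ for some $i$ and some bounded $k$. Following links and using \eqref{low2}, we obtain $z\ge c$ on $\Gamma$ at all sufficiently large times. Then $F\ge c$ for $1\le|v|\le2$ at all sufficiently large times, which proves the lemma.
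\end{proof}

\section{$r$-Neighborhood of the Singular Set}

In this section $\Omega$ is any bounded Lipschitz domain. Glue the functions $\eta-x_3$ of the charts by a partition of unity. This gives a function $\rho$ on $\R^3$, with Lipschitz constant $L$, such that $\Omega=\{\rho<0\}$ and $|\rho|\ge c\min\{1,\mathrm{dist}(\cdot,\Gamma)\}$. Let $\rho_r$ be its mollification at scale $r$, so that $|\rho_r-\rho|\le Lr$. Define the layer
\[
\mathcal O_r=\{|\rho_r|\le4Lr\}\subset\{\mathrm{dist}(\cdot,\Gamma)\le Cr\}.
\]
Gluing the vectors $-e_3$ of the charts gives a smooth field $X$ with $X\cdot n\ge c$. Then $X\cdot\nabla\rho\ge c/2$ almost everywhere near $\Gamma$, and so $|\nabla\rho_r|\ge c'>0$ on $\mathcal O_r$.

\begin{definition}
On a line of direction $\omega$, a \emph{passage} is a component of its intersection with $\mathcal O_r$. A \emph{mark} is a point of $\mathcal O_r$ where $\omega\cdot\nabla\rho_r=0$, or a point of $\Gamma$ where $(\omega\cdot n)(\omega\cdot\nabla\rho_r)\le0$. A chord is \emph{good} if no passage meeting its closure contains a mark, and \emph{bad} otherwise. A point $(x,v)$ of $\Omega\times\R^3$ or of $\gamma_+$ is good or bad according to its chord.
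\end{definition}

On an unmarked passage, $\rho_r$ is strictly monotone and runs between $-4Lr$ and $4Lr$. Such a passage crosses $\Gamma$ exactly once, because $\omega\cdot n$ alternates in sign at successive crossings. For good $(x,v)$, let $J=J(x,v)$ be the interval of those $s\in\R$ for which $x-sv$ lies in the passage containing $\xb(x,v)$. Then $|J|\ge8r/|v|$. Distinct chords enter $\Omega$ through distinct unmarked passages. Hence, for $Z\ge0$ and fixed $v$,
\begin{equation}\label{Jint}
\int_{\{x\in\Gamma:\ (x,v)\in\gamma_+\text{ good}\}}\int_JZ(x-sv)\ud s\,\{n\cdot v\}\ud S_x\le\int_{\mathcal O_r}Z\ud x .
\end{equation}
In particular, the integral of $|J|$ against a Gaussian, over the good part of $\gamma_+$ or of $\Omega\times\R^3$, is $O(r)$.

\begin{lemma}\label{bad}
For every Gaussian $\mathfrak g(v)$,
\[
\int_{\gamma_+}\1_{\rm bad}\,\mathfrak g\ud\gamma+\iint_{\Omega\times\R^3}\1_{\rm bad}\,\mathfrak g\ud x\ud v\le C\varpi(r).
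\]
\end{lemma}

\begin{proof}
For $x\in\Gamma$ let
\[
\alpha(x)=r+\sum r^{-2}\int_{|h|\le Cr}|\nabla\eta((x_1,x_2)+h)-\nabla\eta(x_1,x_2)|\ud h ,
\]
summed over the charts used near $x$. Then $\int_\Gamma\alpha\le C\varpi(r)$. At $x$, each $\nabla(\eta-x_3)$ is a multiple of $n(x)$ by a factor at least $1$. So for some $c(x)\ge1$,
\[
|\nabla\rho_r-c(x)n(x)|+r|\nabla^2\rho_r|\le C\alpha(x)\qquad\text{on }B(x;Cr).
\]
Integration gives $\int_{\mathcal O_r}|\nabla^2\rho_r|\le C\varpi(r)$.

We count marks, integrating over all lines. A mark of the second kind at $x$ requires $|\omega\cdot n(x)|\le C\alpha(x)$, so these contribute at most $C\int\alpha$. By the coarea formula, marks of the first kind contribute at most
\[
\int_{\mathbb S^2}\mathcal H^2\big(\mathcal O_r\cap\{\omega\cdot\nabla\rho_r=0\}\big)\ud\omega\le2\pi\int_{\mathcal O_r}\frac{|\nabla^2\rho_r|}{|\nabla\rho_r|}\le C\varpi(r).
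\]
Between two consecutive unmarked crossings in one passage there is a mark of the first kind. So a passage with $m\ge1$ marks meets at most $4m$ chords. Since $\mathrm d\gamma$ counts chords and chords have bounded length, both bounds follow.
\end{proof}

\begin{lemma}\label{match}
Let $(x,v)$ and $(x',v')$ be good, with exit times $\tb,\tb'$. Suppose that $|(x-sv)-(x'-sv')|\le r$ for $0\le s\le t$, and that $|\rho_r(x-tv)|\ge4Lr$. If $t<\tb$, then $t<\tb'$. If $t>\tb$, then $\tb'<t$ and $\tb'\in J(x,v)$.
\end{lemma}

\begin{proof}
Let $t<\tb$, so that $\rho_r(x-tv)\le-4Lr$, and suppose $\tb'\le t$. Along the second ray, $\rho_r$ is at least $-Lr$ at $s=\tb'$ and increases until it equals $4Lr$, at some $s'$. If $s'\le t$, then $\rho_r(x-s'v)\ge3Lr$, which is impossible in $\bar\Omega$. If $s'>t$, then $\rho_r(x-tv)\ge-2Lr$, which is also impossible.

Now let $t>\tb$ and $J=[s_-,s_+]$. Then $t\ge s_+$ and $\rho(x'-s_+v')\ge2Lr$, so $\tb'<s_+$. If $s_->0$, the first case with $t=s_-$ gives $\tb'>s_-$.
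\end{proof}

When $v'=v$ and $|x-x'|\le r$, we may take $t=s_+$, so two good rays always satisfy $\tb'\in J$. In the second case of the lemma, for $|h_0|\le r$ and $\phi,Z$ as in \eqref{phiZ},
\begin{equation}\label{W}
\begin{split}
|z(t+h_0-\tb',\xb')-z(t-\tb,\xb)|\le{}&|z-\phi|(t+h_0-\tb',\xb')+|z-\phi|(t-\tb,\xb)\\
&+C\lv\int_JZ(t-s,x-sv)\ud s ,
\end{split}
\end{equation}
and here $t$ may be any time. Indeed, we move along the first ray from $s=\tb$ to $s=\tb'$, and then by at most $2r$ to the second ray. The last step is controlled because $J$ contains an interval of length $r/\lv$ with endpoint $\tb'$.

\begin{lemma}\label{crude}
If $z$ is bounded and supported in $[0,T]\times\Gamma$, then
\[
[Kz]_{\Gamma,r}\le C[z]_{\Gamma,r}+CT\|z\|_{L^\infty}\varpi(r).
\]
\end{lemma}

\begin{proof}
Compare $Kz(t+h_0,x^h)$ with $Kz(t,x)$, where $|h_0|,|x^h-x|\le r$. We make two reductions. First, replace both weights by $\min\{(n(x)\cdot v)_+,(n(x^h)\cdot v)_+\}$, with an error at most $|v||n(x^h)-n(x)|$. Second, discard those $v$ for which $(x,v)$ or $(x^h,v)$ is bad. By Lemma \ref{bad}, the two reductions cost $CT\|z\|_{L^\infty}\varpi(r)$ in $L^1$.

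On the remaining set we integrate \eqref{W}, using \eqref{phiZ}, \eqref{Jint} and the invariance of $\mathrm d\gamma$. This gives $C[z]_{\Gamma,r}$. The variation of $M$ is at most $C\mu_1|\Theta(\xb')-\Theta(\xb)|$. By \eqref{W} for $\Theta$, it costs $CT\|z\|_{L^\infty}r$.
\end{proof}

\section{Trace Theorem via a Two-Phase Decomposition}

In this section $n\in BV(\Gamma)$, so $\varpi(r)\le Cr$.

\begin{proposition}\label{trace}
Let $z,f$ be bounded, supported in $[0,T]\times\Gamma$, and satisfy $z=\chi Kz+f$. Then, with $C$ independent of $T$,
\[
[z]_{\Gamma,r}\le C[f]_{\Gamma,r}+C_*r\|z\|_{L^\infty}.
\]
\end{proposition}

We need three lemmas. The first says that each point of a partition of finite perimeter sees essentially two phases.

\begin{lemma}\label{two}
Let $\sigma$ map $\Gamma$ to a finite set of colors and have level sets of finite perimeter. One can assign to almost every $y$ a set $\pi(y)$ of at most two colors, containing $\sigma(y)$, so that the level sets of $\pi$ have finite perimeter and
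\begin{equation}\label{twoeq}
\iint_{\sigma(x)\notin\pi(y)}\frac{\mathrm dS_x\ud S_y}{|x-y|^3}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Only nearby pairs matter. Cut $\Gamma$ into finitely many sets of finite perimeter, each compactly contained in a chart. In each chart, extend $\sigma$ by a new color outside a compact polygon. It then suffices to treat a partition $\{E_j\}$ of $\R^2$ of finite total perimeter $P$, and points $y$ in a fixed square $I_0$. For a dyadic subsquare $I$ of side $\ell=\ell(I)$, put
\[
\mathcal A(I)=\{j:|E_j\cap5I|\ge\ell^2/4\},\qquad \mathcal D_\ell=\{x:|E_{\sigma(x)}\cap B(x;\ell)|<\ell^2\}.
\]

\emph{Step 1: $\sum_{\ell}|\mathcal D_\ell|/\ell\le CP$, the sum being over dyadic $\ell$.} Let $x\in\mathcal D_\ell$. The directions $e$ for which $x+[0,\ell]e$ lies in $E_{\sigma(x)}$, up to a null set, have measure less than $2$. So for a set of directions of measure at least $2\pi-4$, the maximal interval of constant color through $x$ has length at most $2\ell$. On a given line, a bounded interval of length $d$ contributes at most $\sum_{\ell\ge d/2}d/\ell\le4$. The number of such intervals is at most the number of jumps, whose integral over all lines is at most $CP$.

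\emph{Step 2: $\sum_{\#\mathcal A(I)\ge3}\ell(I)\le CP$.} For $0<\varsigma<1$, let $\Delta_\varsigma(x,h)=1$ if the color of $x+\varsigma h$ differs from those of both $x$ and $x+h$, and let $\Delta_\varsigma=0$ otherwise. With $d(x,y)=\1_{\sigma(x)\ne\sigma(y)}$,
\[
\Delta_\varsigma(x,h)\le d(x,x+\varsigma h)+d(x+\varsigma h,x+h)-d(x,x+h).
\]
For a unit vector $e$, the function $p(s)=s^{-1}\int d(x,x+se)\ud x$ satisfies $0\le p\le CP$. Hence
\[
\int_{s_1}^{s_2}\!\!\int\Delta_\varsigma(x,se)\ud x\,\frac{\mathrm ds}{s^2}\le\int_{s_1}^{s_2}\big[\varsigma p(\varsigma s)+(1-\varsigma)p((1-\varsigma)s)-p(s)\big]\frac{\mathrm ds}{s}\le CP,
\]
because the last integral telescopes. Therefore
\begin{equation}\label{Delta}
\iint\Delta_\varsigma(x,h)\,|h|^{-3}\ud x\ud h\le CP .
\end{equation}

Let $y_1,y_2,y_3$ have distinct colors, and put
\[
p_2=3y_1-2y_2,\qquad p_3=3y_1-2y_3,\qquad q=2y_2+2y_3-3y_1 .
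\]
The triples $(y_2,y_1,p_2)$ and $(y_3,y_1,p_3)$ are collinear with $\varsigma=\frac13$. The triples $(p_2,y_3,q)$ and $(p_3,y_2,q)$ are collinear with $\varsigma=\frac12$. At least one of the four has $\Delta_\varsigma=1$. Otherwise the first two force $\sigma(p_2)=\sigma(p_3)=\sigma(y_1)$, and the last two then force $\sigma(y_3)=\sigma(q)=\sigma(y_2)$.

If $\#\mathcal A(I)\ge3$, such points $(y_1,y_2,y_3)\in(5I)^3$ fill a set of measure at least $\ell^6/64$. For each of the four triples, $(x,h)$ is a surjective linear function of $(y_1,y_2,y_3)$. Discard the small set on which one of the four vectors $h$ is shorter than $c\ell$. We find that $\Delta_{1/3}+\Delta_{1/2}$ has integral at least $c\ell^4$ over $\{x\in CI,\ c\ell\le|h|\le C\ell\}$. These regions have bounded overlap, so \eqref{Delta} proves the claim.

\emph{Step 3: stopping squares.} Call $I$ a stopping square if $I=I_0$, or if its parent $\hat I$ satisfies $\#\mathcal A(\hat I)\ge3$ or $\mathcal A(I)\not\subset\mathcal A(\hat I)$. If $j\in\mathcal A(I)\setminus\mathcal A(\hat I)$, then $E_j\cap5I\subset\mathcal D_\ell$, since $7I\subset5\hat I$. In that case $|\mathcal D_\ell\cap5I|\ge\ell^2/4$. Steps 1 and 2 now give
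\begin{equation}\label{pack}
\sum_{I\text{ stopping}}\ell(I)<\infty .
\end{equation}
So almost every $y$ lies in a smallest stopping square $I(y)$. Set $\pi(y)=\mathcal A(I(y))$. No smaller square containing $y$ is a stopping square. Hence $\#\pi(y)\le2$, and $\mathcal A(I)\subset\pi(y)$ whenever $y\in I\subset I(y)$. At density points this gives $\sigma(y)\in\pi(y)$. If only the stopping squares of side at least $2^{-k}$ are used, $\pi$ jumps only on their boundaries. By \eqref{pack} and lower semicontinuity, the level sets of $\pi$ have finite perimeter.

The pairs with $|x-y|\ge\ell(I(y))$ contribute to \eqref{twoeq} at most $C\int\mathrm dy/\ell(I(y))$, which is finite by \eqref{pack}. For any other pair, take $y\in I\subset I(y)$ with $\ell/2\le|x-y|<\ell=\ell(I)$. If $\sigma(x)\notin\pi(y)$, then $\sigma(x)\notin\mathcal A(I)$. Since $B(x;\ell)\subset5I$, it follows that $x\in\mathcal D_\ell$. These pairs contribute at most $C\sum_\ell|\mathcal D_\ell|/\ell$.
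\end{proof}

The second lemma moves the derivative onto $z$. Let $P_x$ be the orthogonal projection on $n(x)^\perp$. For a field $g$, evaluated at $(t-\tb,y)$ with $y=\xb$, define
\[
\mathcal Tg(t,x)=\int_{n(x)\cdot v>0}M(y,v)\Big(g_0,\ P_x\Big[g'-\frac{g_0+v\cdot g'}{n(y)\cdot v}\,n(y)\Big]\Big)\{n(x)\cdot v\}\ud v .
\]
By the invariance of $\mathrm d\gamma$, the operator $\mathcal T$ is bounded on $L^1$.

\begin{lemma}\label{transport}
If $z\in BV\cap L^\infty$ is supported in $[0,T]\times\Gamma$, then
\[
\|D(Kz)-\mathcal Tg\|\le C\|Dz-g\|+C_*\|z\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
By (B1) and (B2), we may assume that $z$ and $\Theta$ are restrictions of smooth functions and that $g=\nabla z$, provided the constant involves only $\|\nabla\Theta\|_{L^1}$. Let $(h_0,h)$ tend to zero along a fixed direction, and let $r$ be a fixed multiple of its length. Make the two reductions in the proof of Lemma \ref{crude}, at a cost $C_*\|z\|_{L^\infty}r$. The measure of the discarded set tends to zero.

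On the remaining set $\tb'\in J$. For almost every $(x,v)$, the interval $J$ shrinks to $\tb$ as $r\to0$. Differentiability of $\Gamma$ at $x$ and at $y=\xb$ then gives
\[
\tb'-\tb=\frac{n(y)\cdot(x^h-x)}{n(y)\cdot v}+o(r).
\]
So the difference quotients of $M(\xb,v)z(t-\tb,\xb)$ converge in measure to the expression given by the chain rule. The part containing $\nabla z$ yields $\mathcal Tg$. The part containing $\nabla\Theta$ has $L^1$ norm at most $C_*\|z\|_{L^\infty}\|\nabla\Theta\|_{L^1}$.

It remains to check uniform integrability. The quotients are bounded by a multiple of $\mu_1(1+|J|/r)$, and for each $(x,v)$ they vanish outside a set of times of bounded measure. By monotonicity of $\rho_r$, the part of $J$ where $|v\cdot\nabla\rho_r|\ge\delta$ has length at most $8Lr/\delta$. By \eqref{Jint}, the length of the other part has integral at most $Cr\delta$ against $\mu_1\mathrm d\gamma$. Vitali's theorem gives convergence in $L^1$, and the lemma follows.
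\end{proof}

The third lemma differentiates the kernel instead. Let $K_\Psi$ be \eqref{K} with an extra factor $\Psi(t,x,\tb,v)$, where $\Psi(t,x,s,v)$ is locally Lipschitz and
\begin{equation}\label{Psi}
|\Psi|+|\nabla_v\Psi|+s|\nabla_{t,x,s}\Psi|\le C_*\lv^2s^j\qquad(0<s\le T+1).
\end{equation}

\begin{lemma}\label{smooth}
Let $z$ be bounded and supported in $[0,T]\times E$, and let $E'\subset\Gamma$ have finite perimeter. Assume that $j=1$, or that $j=0$ and $\iint_{E'\times E}|x-y|^{-3}\ud S_x\ud S_y<\infty$. Then
\[
\|\chi\1_{E'}K_\Psi z\|_{BV}\le C_*\|z\|_{L^\infty},
\]
where $C_*$ depends also on $E$ and $E'$.
\end{lemma}

\begin{proof}
Let $\delta,\delta'>0$. Let $Y$ be the set of points $y$ of differentiability such that $|n(y)\cdot(p-y)|\le\frac\delta4|p-y|$ for all $p\in\Gamma\cap B(y;\delta')$. Let $\vartheta$ be a smooth cutoff with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. With $s=t-\tau$ and $v=(x-y)/s$, put
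\[
k=\chi(t)\1_{E'}(x)\1_{Y\cap E}(y)\,\Psi M(y,v)\,(n(x)\cdot v)_+\,(-n(y)\cdot v-\delta|v|)_+\,\vartheta(|x-y|/\delta)\,s^{-3}.
\]
By \eqref{cov}, the function $\iint kV\,z(\tau,y)\ud S_y\ud\tau$ converges in $L^1$ to $\chi\1_{E'}K_\Psi z$ as $\delta'\to0$ and then $\delta\to0$. So it suffices to bound its variation uniformly.

Let $k^h,V^h$ denote the values at $(t+h_0,x^h)$, and let $r=C(|h_0|+|h|)\to0$. By the symmetry $(h_0,h)\mapsto-(h_0,h)$, it suffices to integrate the inequality
\[
(kV-k^hV^h)_+\le V(k-k^h)_++\min(k,k^h)\,V(1-V^h).
\]

In the first term, the variation of $\chi\1_{E'}$ and of $n(x)$ costs $C_*r$, by \eqref{cov}. With these factors frozen,
\[
|\nabla_{t,x}k|\le C_*\mu_1(v)\,s^{j-4}\big(|n(x)\cdot v|+|n(y)\cdot v|\big).
\]
If $j=1$, this is integrable over visible pairs by \eqref{cov}, used once with $x$ fixed and once with $y$ fixed. If $j=0$, its integral in $s$ is at most $C_*|x-y|^{-3}$. So the first term contributes $C_*r+o(r)$.

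In the second term, let $\omega,\omega'$ be the directions of $x-y$ and $x^h-y$. Then $y\in Y$, and $|n(y)\cdot\omega|$, $|n(y)\cdot\omega'|$, $|x-y|$ are all at least $\delta$. On either line, the point at distance $d\le\delta'/2$ from $y$ is at distance at least $\delta d/4$ from $\Gamma$. On the far side of $y$ this point is outside $\Omega$. In particular, the passage through $y$ has length at most $Cr/\delta$.

Suppose that $(x,x-y)$ and $(x^h,x^h-y)$ are both good. For small $r$, Lemma \ref{match} places $\xb(x^h,x^h-y)$ within $\delta'/2$ of $y$. It must then equal $y$, so $V^h=1$. Hence $(x,\omega)$ or $(x^h,\omega')$ is bad wherever the second term is nonzero.

For fixed $x$, the map $y\mapsto\omega$ is injective on this set, and so is $y\mapsto\omega'$. Indeed, let $y_1,y_2$ lie on one ray from $x^h$, with $y_1$ the nearer. Then $|y_1-y_2|\ge\delta'$. The point at distance $\delta'/2$ beyond $y_1$ is at distance at least $\delta\delta'/8$ from $\Omega$, yet within $r$ of the chord from $y_2$ to $x$. This is impossible for small $r$.

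Finally,
\[
\Big(\iint k\ud t\ud\tau\Big)\ud S_y\le C_*\frac{(n(x)\cdot\omega)_+|n(y)\cdot\omega|}{|x-y|^2}\ud S_y=C_*(n(x)\cdot\omega)_+\ud\omega ,
\]
and likewise for $k^h$, $x^h$ and $\omega'$. By Lemma \ref{bad}, the second term contributes at most $C_*r$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{trace}}]
We shall choose $B$ large and then $\e$ small, independently of $T$. By the coarea formula, there are a finite partition $\sigma$ of $\Gamma$ into sets of finite perimeter and unit vectors $\nn_j$ such that $|n-\nn_{\sigma}|\le\e$. Let $\pi$ be given by Lemma \ref{two}. Nearby boundary points lie in a common chart. So there are $c_1,r_0>0$, independent of small $\e$, such that
\begin{equation}\label{notopp}
|\nn_{\sigma(x)}+\nn_{\sigma(y)}|\ge c_1\qquad\text{if }|x-y|<r_0 .
\end{equation}
Call a flight from $y$ to $x$ \emph{flat} if $\sigma(x)=\sigma(y)$. Call it a \emph{wedge flight} if
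\[
\sigma(y)=i\ne j=\sigma(x),\qquad \pi(x)=\pi(y)=\{i,j\},\qquad |\nn_i+\nn_j|\ge c_1 .
\]
Write $\chi K\chi=K'+K''$, where $K'$ contains the flat and wedge flights. Both operators are finite sums of terms $\chi\1_{E'}K\1_E\chi$, where $E,E'$ are level sets of $(\sigma,\pi)$. A flight in $K''$ has $\sigma(x)\notin\pi(y)$, or $\sigma(y)\notin\pi(x)$, or $|x-y|\ge r_0$. By \eqref{twoeq} and Lemma \ref{smooth},
\begin{equation}\label{K2}
\|K''z\|_{BV}\le C_*\|z\|_{L^\infty}.
\end{equation}

Let $e(y)$ be a unit vector, depending only on $\pi(y)$, orthogonal to $\nn_j$ for all $j\in\pi(y)$. Define the norm
\[
\mathcal N(y,g)=B|g_0|+B|e(y)\cdot g'|+|g'| ,
\]
and let $\mathcal T'$ be $\mathcal T$ restricted to the flights of $K'$. We claim that for some $\theta_2<1$,
\begin{equation}\label{contr}
\|K'\|_{L^1\to L^1}\le\theta_2,\qquad \iint\mathcal N(x,\mathcal T'g)\le\theta_2\iint\mathcal N(y,g).
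\end{equation}
By the invariance of $\mathrm d\gamma$, we may fix $y$ and integrate over the velocities leaving $y$. For the first bound we integrate $M|n(y)\cdot v|$. For the second we integrate
\begin{equation}\label{integrand}
M\,\mathcal N\big(x,((n(y)\cdot v)g_0,\ \zeta)\big),\qquad \zeta=P_x\big[(n(y)\cdot v)g'-(g_0+v\cdot g')n(y)\big].
\end{equation}
Every flight has $n(y)\cdot v<0<n(x)\cdot v$. For a flat flight this forces $|n(y)\cdot v|\le2\e|v|$. So flat flights contribute $O(\e)$ to the first integral and $O(B\e)|g|$ to the second.

All wedge flights from $y$ have the same $i$, $j$ and $e=e(x)=e(y)$. With the same errors as before, we may replace $n(y),n(x)$ by $\nn_i,\nn_j$, take $g'\perp\nn_i$, and integrate over the set $\mathcal V=\{\nn_i\cdot v<0<\nn_j\cdot v\}$. Since $M$ is radial,
\[
\int_{\mathcal V}M|\nn_i\cdot v|\ud v=\int_{\mathcal V}M|\nn_j\cdot v|\ud v=\frac{1-\nn_i\cdot\nn_j}{2}\le\theta_0:=1-\frac{c_1^2}{4}.
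\]
Put $e_i=e\times\nn_i$ and $e_j=e\times\nn_j$, and write $g'=g_1e+g_2e_i$. Using $e_i\cdot e_j=\nn_i\cdot\nn_j$ and $\nn_i\cdot e_j=-\nn_j\cdot e_i$, we compute
\[
\zeta\cdot e=(\nn_i\cdot v)g_1,\qquad \zeta\cdot e_j=(\nn_j\cdot v)g_2-(\nn_i\cdot e_j)\big(g_0+(v\cdot e)g_1\big).
\]
This system is triangular, and the norm in \eqref{integrand} is at most
\[
\big(B|\nn_i\cdot v|+2\lv\big)(|g_0|+|g_1|)+|\nn_j\cdot v|\,|g'| .
\]
Hence \eqref{contr} holds with $\theta_2=\theta_0+C/B+CB\e$. This is less than $1$ for suitable $B$ and $\e$.

Now introduce the seminorm
\[
\mathcal K_r(u)=\inf\Big\{\|u-\phi\|_{L^1}+r\iint\mathcal N(x,\nabla\phi):\ \phi\text{ Lipschitz}\Big\}.
\]
It is comparable to $[u]_{\Gamma,r}$ up to $Cr\|u\|_{L^1}$. By (B2),
\[
\mathcal K_r(u)\le r\iint\mathcal N(x,g)+Cr\|Du-g\| .
\]
By truncation, in $\mathcal K_r(z)$ we need only consider $|\phi|\le\|z\|_{L^\infty}$. For such $\phi$, Lemma \ref{transport} and (B3) give $\|D(K'\phi)-\mathcal T'\nabla\phi\|\le C_*\|z\|_{L^\infty}$. Writing $K'z=K'(z-\phi)+K'\phi$ and using \eqref{contr}, we get
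\[
\mathcal K_r(K'z)\le\theta_2\mathcal K_r(z)+C_*r\|z\|_{L^\infty}.
\]
Since $z=K'z+K''z+f$, the proposition follows from this and \eqref{K2}.
\end{proof}

\section{Linear and Nonlinear Estimates}

Fix $T$ and $\lambda\in[0,1]$. Suppose that a damping coefficient is nonnegative, and at least $\lambda$ for $|v|\le1$. Let $\mathcal E(s)$ be the corresponding attenuation factor along a backward ray. Then $\mathcal E$ is nonincreasing, and $\mathcal E(s)\le Ce^{-\lambda s}$ for $s\le\tb$, because $\tb\le\mathrm{diam}\,\Omega$ when $|v|\ge1$.

For $m$ on $[0,T]\times\Omega\times\R^3$ define
\[
\|m\|_X=\inf_{m=m_1+m_2}\Big\{\int_0^Te^{\lambda t}\|m_1(t)\|_w\ud t+e^{\lambda T}\sup w^2\Big|\int m_2(t-s,x-sv,v)\ud s\Big|\Big\},
\]
where the supremum is over segments of characteristics in $[0,T]\times\Omega$. Let
\[
\mathcal Rm=we^{\lambda t}\Big|\int_0^{s_0}\mathcal E(s)\,m(t-s,x-sv,v)\ud s\Big| ,
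\]
with any $s_0\le\min(t,\tb)$. We change variables along chords for $m_1$, and use the second mean value theorem for $m_2$. This gives
\begin{equation}\label{xray}
\sup_{t\le T}\iint_{\Omega\times\R^3}\mathcal Rm\ud x\ud v+\int_0^T\!\!\int_{\gamma_+}\mathcal Rm\ud\gamma\ud t\le C_T\|m\|_X .
\end{equation}
Integration by parts along chords shows that $\|\beta m\|_X\le C_T\|m\|_X$ when $|\beta|+|D_t\beta|\le C$.

We write $[\cdot]_r^x$ for $[\cdot]_r$ restricted to shifts in $x$. Both this modulus and $[\cdot]_{\Gamma,r}$ grow by a factor at most $1+k$ when $r$ is multiplied by $k$. The next lemma does not assume $n\in BV$.

\begin{lemma}\label{flux}
Let $\mathcal E$ come from a coefficient $\tilde\nu$ as above, with $|\tilde\nu|+|\nabla\tilde\nu|\le C_*\lv$. Let $|G_0|\le A_0\mu_1$ and $|H|\le A_1\mu_1$, and put
\[
f=\chi e^{\lambda t}\int_{n\cdot v>0}\Big[\1_{t<\tb}\mathcal E(t)G_0(x-tv,v)+\int_0^{\min(t,\tb)}\!\!\mathcal E(s)H(t-s,x-sv,v)\ud s\Big]\{n\cdot v\}\ud v .
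\]
Then, with $h$ ranging over shifts in $x$ and $C_T$ independent of $\tilde\nu$,
\[
[f]_{\Gamma,r}\le C_T\Big([G_0]_r^x+\sup_{|h|\le2r}\big\|\lv w^{-1}\delta_hH\big\|_X\Big)+C_*r+CTe^{\lambda T}(A_0+TA_1)\varpi(r).
\]
\end{lemma}

\begin{proof}
Let $H_r$ and $G_{0,r}$ be the mollifications in $x$ at scale $r$. For $|\xi|\le r$, each of $H-H_r$, $r\nabla_xH_r$ and $\delta_\xi H_r$ has the form
\[
\int\psi(h)\,\delta_hH\ud h,\qquad |\psi|\le Cr^{-3}\1_{|h|\le2r},
\]
and the same holds for $G_0$. By \eqref{xray}, and its direct analogue for the initial term, the contribution of any of these functions to $f$ is bounded in $L^1$ by the first term on the right. This remains true with an extra factor $\lv$, and when $\xi$ depends on $x$. In particular, we may replace $H,G_0$ by $H_r,G_{0,r}$.

For shifts in $t$, substitute $\tau=t-s$. The $t$-derivative of the bracket is then the same bracket formed with $-v\cdot\nabla_xG_{0,r}$ and $-v\cdot\nabla_xH_r$, plus a measure in $t$ of mass at most $C_*\lv^2\mu_1$. Both are controlled.

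For the shift from $x$ to $x^h$, make the two reductions in the proof of Lemma \ref{crude}. They produce the last term. On the remaining set, changing $\tb'$ to $\tb$ costs $C_*\mu_1|J|$ in $L^1_t$, hence $C_*r$ in total. Changing $\mathcal E$ costs $C_*r$. What is left is the contribution of $\delta_\xi G_{0,r}$ and $\delta_\xi H_r$ with $\xi=x^h-x$.
\end{proof}

From now on $n\in BV(\Gamma)$, and $F$ is a solution on $[0,T]$ with $F\ge0$ and $\|F\|_\infty\le A$. We suppose that $\nu:=\nu(F)\ge\lambda$ for $|v|\le2$, and we extend $\nu$ by $\lambda$ outside $[0,T]\times\Omega$. We treat two cases at once.
\begin{itemize}
\item[(I)] $G=F$ and $\bar F=0$.
\item[(II)] $\bar F$ is a steady solution and $G=(F-\bar F)/\sup_{t\le T}\|F-\bar F\|_\infty$. We assume that $\|\delta_hF(t)\|_w+\|\lv\delta_h\bar F\|_w\le C|h|$ for $|h|\le1$.
\end{itemize}
In both cases $\|G\|_\infty\le C$, the function $G$ satisfies \eqref{BC} with a bounded flux $z$, and
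\[
D_tG+\nu G=H:=U_1-\bar F\nu(G),\qquad U_1:=\Qg(G,F)+\Qg(\bar F,G).
\]
Put $U_2=\mu_1\nu(G)$. Let $R$ denote any function with $\sup_t\|R(t)\|_w\le C|h|$. The collision operator commutes with shifts in $x$ and $v$. So for $h\in\R^6$ with $|h|\le1$, Lemma \ref{adm} gives
\begin{equation}\label{S}
S_h:=\delta_hH-G\,\delta_h\nu=\delta_hU_1+\beta\,\delta_hU_2+R,\qquad \delta_hU_j=\mathcal L\,\delta_hG+R .
\end{equation}
Here $\mathcal L=\mathcal L_{j,h,t,x}$ belongs to an admissible family. The multiplier is $\beta=-F/\mu_1$ in case (I) and $\beta=-\bar F/\mu_1$ in case (II), so $|\beta|+|D_t\beta|\le C$ along chords.

\begin{proposition}\label{window}
In both cases, with $\tilde z=\chi e^{\lambda t}z$,
\[
\sup_{t\le T}e^{\lambda t}[G(t)]_r+[\tilde z]_{\Gamma,r}\le C_T[G_0]_r+C_*r .
\]
\end{proposition}

\begin{proof}
Let $\Lambda=\sup_{t\le T}e^{\lambda t}[G(t)]_r^x+[\tilde z]_{\Gamma,r}$. This is finite because $G$ is bounded. Below, $C_T$ never depends on $\e$ or $N$.

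\emph{Step 1: comparison of two rays.} Let $h=(\xi,u)$ with $|h|\le2r$, and let $r'=2(1+T)r$. We compare the rays from $(x,v)$ and $(x+\xi,v+u)$, using Section 3 with parameter $r'$. Discard the points for which $x$ or $x+\xi$ is outside $\Omega$, or one of the rays is bad, or $x-tv\in\mathcal O_{r'}$. By Lemma \ref{bad}, their contribution to $\|\delta_hG(t)\|_w$ is at most $C_*r$.

For the other points put $s_0=\min(t,\tb,\tb')$ and $g(s)=\delta_{(\xi-su,u)}G(t-s,x-sv,v)$. For $s<s_0$ we have $-\dot g+\nu'g=S_{(\xi-su,u)}$, where $\nu'$ is $\nu$ on the second ray. By Lemma \ref{match}, either $s_0=t$, or $\tb,\tb'<t$ and both lie in $J$. In the latter case $g(s_0)$ differs from the difference of the two incoming boundary values by at most $C\mu_1|J|$. Therefore
\begin{equation}\label{bulk}
\begin{split}
e^{\lambda t}|\delta_hG|\le{}&C|\delta_{(\xi-tu,u)}G_0|(x-tv,v)+C\mu_1\mathcal W\\
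&+e^{\lambda t}\Big|\int_0^{s_0}\mathcal E(s)S_{(\xi-su,u)}(t-s,x-sv,v)\ud s\Big|+R_* .
\end{split}
\end{equation}
Here $\mathcal W$ is the right side of \eqref{W} for $\tilde z$ with $h_0=0$, and is set to zero when $s_0=t$. The remainder $R_*$ contains the discarded points, the terms in $|J|$, and the variation of $M$, which is estimated by \eqref{W} for $\Theta$. Changing variables along chords gives
\begin{equation}\label{Wb}
\|R_*(t)\|_w\le C_*r,\qquad \|\mu_1\mathcal W(t)\|_w\le C_T[\tilde z]_{\Gamma,r}.
\end{equation}

In Steps 2--4, $h$ is a shift in $x$ only.

\emph{Step 2: equi-integrability.} We claim that for all $N$ and $\e$ there is a splitting $\delta_hG=g_1+g_2$, with $|g_2|\le|\delta_hG|$, such that
\begin{equation}\label{equi}
\int_0^Te^{\lambda t}\|g_1\|_w\ud t\le C_T[G_0]^x_r+\e\Lambda+C_*r,\qquad \sup_{t,x}\int_{|v|\le N}|g_2|\ud v\le C_*\Lambda .
\end{equation}
By \eqref{S} and admissibility, for any $\e'>0$,
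\[
|S_h|\le C_*\int|\delta_hG|\ud u+S',\qquad \int_0^Te^{\lambda t}\|S'\|_w\ud t\le C_T\e'\Lambda+C_*r .
\]
Let $\Phi(t,x)=e^{\lambda t}\int_{|v|\le N}w|\delta_hG|\ud v$. Integrate \eqref{bulk} in $v$, using \eqref{cov} for the boundary terms. This gives
\[
\Phi\le\Phi_1+C_*\,k_N*\mathsf m,\qquad k_N(s,x)=|s|^{-3}\1_{|x|\le N|s|,\ |s|\le T+1},
\]
where $\|\Phi_1\|_{L^1}\le C_T[G_0]^x_r+C_T\e'\Lambda+C_*r$. The measure $\mathsf m$ on $\R^4$ is the sum of $|\tilde z-\phi|\ud S\ud t$, a translate of it, and $(Z+\int|\delta_hG|\ud u)\ud x\ud t$. Its mass is at most $C_*\Lambda$.

The part of $k_N$ with $|s|\le s_1$ has $L^1$ norm $O(N^3s_1)$, and the rest is bounded. Choosing $\e'$ and then $s_1$ small, we get $\Phi\le\Phi_2+C_*\Lambda$, where $\|\Phi_2\|_{L^1}$ obeys the first bound in \eqref{equi}. Now take $g_2=\min(1,C_*\Lambda/\Phi)\,\delta_hG$ for $|v|\le N$, and $g_2=\delta_hG$ for $|v|>N$.

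\emph{Step 3: cancellation along characteristics.} We claim that for all $\e$,
\begin{equation}\label{cancel}
\|S_h\|_X\le C_T[G_0]^x_r+\e\Lambda+C_*r .
\end{equation}
By \eqref{S}, it suffices to prove this for $\delta_hU_j$. Split $\mathcal L$ with a parameter $\e'$, and apply Step 2 with $\e'$ and the resulting $N$. Put $m=\mathcal L^{\rm r}g_2$, extended by zero for $t\notin[0,T]$. This function has bounded support, and $\|m\|_{L^\infty_{t,x}C^2_v}\le C_*\Lambda$. Moreover $\delta_hU_j-m=\mathcal Lg_1+\mathcal L^{\rm s}g_2+R$, so
\[
\int_0^Te^{\lambda t}\|\delta_hU_j-m\|_w\ud t\le\mathcal B:=C_T[G_0]^x_r+C_T\e'\Lambda+C_*r .
\]
Let $\varphi_d$ be a mollifier in $x$ at scale $d$. Since $U_j$ is bounded, $\|\varphi_d*\delta_hU_j\|_w\le Cr/d$. Hence $\|\varphi_d*m\|_X\le\mathcal B+C_*r/d$.

It remains to estimate $m'=m-\varphi_d*m$. For $0<\tau\le1$ let
\[
\bar m=\frac1\tau\int_0^\tau m'(t-s,x-sv,v)\ud s .
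\]
The integral of $m'-\bar m$ over any segment of a characteristic is at most $2\tau\|m'\|_{L^\infty}\le C_*\tau\Lambda$. To estimate $\bar m$, take the Fourier transform in $(t,x)$, with dual variables $(k_0,k)$. We have $|1-\hat\varphi_d(k)|^2\le Cd|k|$ and
\[
\int_{|v|\le N}\Big|\frac{1-e^{-i\tau(k_0+v\cdot k)}}{\tau(k_0+v\cdot k)}\Big|^2\ud v\le\frac{CN^2}{\tau|k|}.
\]
Since $H^2_v\subset L^\infty_v$, it follows that
\[
\|\bar m\|_{L^2}^2\le C_*\frac d\tau\|m\|_{L^2_{t,x}H^2_v}^2\le C_*\frac d\tau\Lambda^2 .
\]
The support of $\bar m$ is bounded. Therefore $\|m'\|_X\le C_*(\tau+\sqrt{d/\tau})\Lambda$, with $C_*$ independent of $\tau$ and $d$. Choosing $\e'$, $\tau$ and $d$ small, in this order, proves \eqref{cancel}.

\emph{Step 4: the flux and shifts in $x$.} Let $\nu^\delta$ be the mollification of $\nu$ in $(t,x,v)$ at scale $\delta$. We use the averaging lemma \cite{GLPS}: if $F$ and $D_tF$ stay bounded in $L^2$, the averages of $F$ against a fixed compactly supported $L^\infty$ function of $v$ stay in a compact subset of $L^2_{\rm loc}$. The function $\nu$ is also bounded and equicontinuous in $v$ on bounded sets. Hence for every $N$,
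\begin{equation}\label{nud}
\sup_{|v|\le N}|\nu-\nu^\delta|\to0\quad\text{in }L^1_{\rm loc}(\R^4)\text{ as }\delta\to0,
\end{equation}
uniformly over the solutions considered.

Write the equation as $D_tG+\nu^\delta G=H^\delta:=H-(\nu-\nu^\delta)G$. Duhamel's formula gives
\[
\tilde z=\chi K\tilde z+\chi K_\Psi\tilde z+f,\qquad \Psi=\exp\Big(-\int_0^s(\nu^\delta-\lambda)(t-s',x-s'v,v)\ud s'\Big)-1,
\]
with $f$ as in Lemma \ref{flux} for the source $H^\delta$. The factor $\Psi$ satisfies \eqref{Psi} with $j=1$. By Proposition \ref{trace} and Lemmas \ref{smooth} and \ref{flux},
\[
[\tilde z]_{\Gamma,r}\le C_T\Big([G_0]^x_r+\sup_{|h|\le2r}\|\lv w^{-1}\delta_hH^\delta\|_X\Big)+C_*r ,
\]
and $C_T$ does not depend on $\delta$. Now
\[
\delta_hH^\delta=S_h+G\,\delta_h\nu^\delta-\tau_h(\nu-\nu^\delta)\,\delta_hG .
\]
The first term is bounded by \eqref{cancel}, and the second by $C_*r$. In the third term, the region $|v|>N$ contributes at most $\e\Lambda$ for large $N$, because $\lv^2/w\to0$. For $|v|\le N$ we use \eqref{equi}. The part $g_1$ contributes at most a constant times the first bound there. By \eqref{nud}, the part $g_2$ contributes at most $\e\Lambda$ once $\delta$ is small.

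Combining this with \eqref{bulk}, \eqref{Wb}, \eqref{xray} and \eqref{cancel}, we obtain $\Lambda\le C_T[G_0]^x_r+C_T\e\Lambda+C_*r$. For small $\e$ we conclude that
\begin{equation}\label{xdone}
\Lambda\le C_T[G_0]^x_r+C_*r .
\end{equation}

\emph{Step 5: shifts in $v$.} Let $h=(0,u)$ with $|u|\le r$. We claim that
\begin{equation}\label{vsmall}
\|\delta_hU_j\|_w\le C\e\|\delta_hG\|_w+C_*r .
\end{equation}
Split $\mathcal L$ in \eqref{S} with parameter $\e$. For $|v|>N$, only $\mathcal L^{\rm s}$ and $R$ contribute. For $|v|\le N$, let $\varphi_d$ be a mollifier in $v$ with $d\le1/N$, so that $w$ varies by a bounded factor at scale $d$. The function $\varphi_d*\delta_hU_j$ contributes $C_*r/d$. The operators $(1-\varphi_d*)\mathcal L^{\rm s}$ and $(1-\varphi_d*)\mathcal L^{\rm r}$ have norms at most $C\e$ and $C_*d$ there. Taking $d$ small proves \eqref{vsmall}.

In \eqref{bulk}, split the shift $(-su,u)$ into $(0,u)$ and $(-su,0)$. By \eqref{S}, the second shift costs $C_T\Lambda+C_*r$. So $\Lambda_v=\sup_{t\le T,\,|u|\le r}e^{\lambda t}\|\delta_{(0,u)}G(t)\|_w$ satisfies
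\[
\Lambda_v\le C_T([G_0]_r+\Lambda)+C_T\e\Lambda_v+C_*r .
\]
Together with \eqref{xdone}, this proves the proposition.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Apply Proposition \ref{window} in case (I). With $\lambda=0$ it gives $[F(t)]_r\le C([F_0]_r+r)$ for $t\le t_*$. For $t\ge t_*$, Lemma \ref{lower} allows $\lambda=\min(1,\nu_0)$. Since $C_T$ grows polynomially, we can fix $T$ with $C_Te^{-\lambda T}\le\frac12$. Then
\[
[F(t+T)]_r\le\tfrac12[F(t)]_r+Cr\qquad(t\ge t_*),
\]
and $[F(t+s)]_r\le C([F(t)]_r+r)$ for $0\le s\le T$. Iteration gives \eqref{main}, with a smaller $\lambda$. Dividing by $r$ gives the BV bound. For the flux, apply the proposition on $[t,t+1]$ with $\lambda=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
We may assume $F_s\ne0$, since otherwise the first claim is trivial. Apply \eqref{main} to $F_s$. Since $[F_s]_r<\infty$, letting $t\to\infty$ gives $[F_s]_r\le Cr$. This holds for every $b<a$, so also $\|\lv\delta_hF_s\|_w\le C|h|$.

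By this and Theorem \ref{T1}, the hypotheses of case (II) hold with $\bar F=F_s$. With $T$ chosen as above, Proposition \ref{window} gives, for $t\ge t_*$,
\[
[F(t+T)-F_s]_r\le\tfrac12[F(t)-F_s]_r+Cr\sup_{t\le s\le t+T}\|F(s)-F_s\|_\infty .
\]
On any interval of bounded length the same estimate holds with a constant in place of $\frac12$. Iterating and dividing by $r$ completes the proof.
\end{proof}

\section*{Appendix. The Condition on the Normal is Necessary}

We prove Theorem \ref{T3}. Let $\e>0$ be small. Since $n$ is continuous, there is a smooth field $\tilde n$, of unit length near $\Gamma$, with $|\tilde n-n|\le\e$ on $\Gamma$. Take $\psi\in C_c^\infty(B(0;\frac14))$ with $\int\psi=1$. For the standard basis $e_1,e_2,e_3$ put
\[
p_i=e_i-(e_i\cdot\tilde n)\tilde n,\qquad G_0^i(x,v)=-p_i(x)\cdot\nabla\psi(v-\tilde n(x)).
\]
Then $\int vG_0^i\ud v=p_i$. Fix $\varsigma>0$, as small as we wish. Let $F^0$ and $F^i$ be the solutions with data $\mu$ and $\mu+\varsigma G_0^i$. Suppose that all four satisfy $\int_0^{T_0}\|wF(t)\|_{BV}\ud t<\infty$ for some $T_0>0$. We shall deduce that $n\in BV(\Gamma)$.

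The function $G=(F^i-F^0)/\varsigma$ satisfies \eqref{BC}, and $D_tG=H$ with $|H|\le C_\e\mu_1$. Let $z_i$ be its flux, restricted to $[0,T]$, where $T<T_0/2$ is small. Below, $C_\e$ may depend on $\e$ and $\varsigma$ but not on $T$. The constant $C'$ may depend on everything except $r$.

\emph{Step 1: $z_i\in BV$.} By the equation, $\p_tF$ is a finite measure with weight $w/\lv$, for each of the four solutions. By Lemma \ref{adm}, used with a smaller $b$, both $G$ and $H$ are BV in $(t,x)$, with variation integrable against $\lv\ud v$. In a chart, choose $v$ close to $e_3$ for which $G(\cdot,\cdot,v)$ and $H(\cdot,\cdot,v)$ are BV. For small $s>0$,
\[
M(y,v)z_i(t,y)=G(t+s,y+sv,v)-\int_0^sH(t+s',y+s'v,v)\ud s' .
\]
The map $(t,y,s)\mapsto(t+s,y+sv)$ is bi-Lipschitz, so the right side is BV in $(t,y,s)$. The left side does not depend on $s$, and $1/M(\cdot,v)\in BV\cap L^\infty$. Hence $[z_i]_{\Gamma,r}\le C'r$.

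\emph{Step 2: $z_i$ is small.} Let $x\in\Gamma$ and $t\le T$. If $G_0^i(x-tv,v)\ne0$, then $|v-n(x)|\le\frac12$. For small $T$ this gives $n(x)\cdot v>0$ and $\tb(x,v)>T$. Therefore
\begin{equation}\label{zi}
z_i=\chi\,n\cdot I_i+f_i+\chi Kz_i,\qquad I_i(t,x)=\int v\,G_0^i(x-tv,v)\ud v .
\end{equation}
Here $f_i$ is as in Lemma \ref{flux}, with source $H$, zero initial datum and $\tilde\nu=\lambda=0$. The field $I_i$ is smooth and $|I_i-p_i|\le C_\e T$. Also $|n\cdot p_i|\le\e$ and $|f_i|\le C_\e T$. By \eqref{short},
\[
\|z_i\|_{L^\infty}\le C(\e+C_\e T).
\]

\emph{Step 3: conclusion.} By \eqref{zi}, Steps 1 and 2, and Lemmas \ref{crude} and \ref{flux},
\[
[\chi\,n\cdot I_i]_{\Gamma,r}\le C'r+CT(\e+C_\e T)\varpi(r),
\]
where $C$ does not depend on $\e$. On the other hand, $n(x^h)-n(x)$ is orthogonal to $n(x^h)+n(x)$, which is close to $2\tilde n(x)$. So for small $\e$, $T$ and $h$,
\[
\sum_i|(n(x^h)-n(x))\cdot I_i(t,x)|\ge\tfrac12|n(x^h)-n(x)| .
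\]
It follows that $\sum_i[\chi\,n\cdot I_i]_{\Gamma,r}\ge cT\varpi(r)-C'r$, with $c>0$ independent of $\e$. Choosing $\e$ and then $T$ small, we obtain $\varpi(r)\le C'r$. Thus $n\in BV(\Gamma)$, contrary to the hypothesis. One of the four solutions therefore has the property stated in Theorem \ref{T3}.\qed

\end{document}
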